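\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kerv}{Kerv}

\begin{document}

\title[Secondary quadratic forms and rigidity]{Secondary quadratic forms and the topological rigidity of $(n-2)$-connected $\pi$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the closed $(n-2)$-connected $2n$-dimensional $\pi$-manifolds up to homeomorphism for every $n\ge4$, and up to homotopy equivalence for every $n\ge 4$ other than $126$. For $n\ne126$, the homotopy type of such a manifold always determines its homeomorphism type if and only if
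\[ n\notin\{4,\ 7,\ 14,\ 15,\ 30,\ 62\}. \]
For $n=126$ it fails to do so if and only if some $\theta\in\pi^s_{126}$ of Kervaire invariant one satisfies $4\theta\in\eta\,\pi^s_{125}$. This extends and corrects a theorem of Fang and Pan, which concerns the case where $n+2$ is not a power of $2$.
\end{abstract}
\maketitle

\section{Introduction}

For odd $n$, a framing of a closed $2n$-manifold $M$ determines a quadratic refinement $q_M:H^n(M;\Z_2)\to\Z_2$ of the cup product. Its Arf invariant is the Kervaire invariant of $M$ \cite{Browder,Brown}. One degree lower, and for either parity of $n$, there is the pairing of Landweber and Stong \cite{LS},
\[ \mu_M(u,v)=\langle u\cup Sq^2v,[M]\rangle,\qquad u,v\in H^{n-1}(M;\Z_2). \]
Fang and Pan \cite{FP} constructed quadratic refinements of $\mu_M$. With them they gave a classification of the $(n-2)$-connected $2n$-dimensional $\pi$-manifolds with $H_n(M;\Q)=0$, for $n\geq4$ and $n+2\ne2^i$, and concluded that homotopy equivalent manifolds of this kind are homeomorphic. We remove both restrictions and find out when that conclusion is true.

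Throughout, $n\ge4$. An \emph{admissible manifold} is a closed, smooth, oriented, $(n-2)$-connected $\pi$-manifold of dimension $2n$. For a finitely generated abelian group $H$ put $V=\Hom(H,\Z_2)$ and ${}_2H=\{a\in H: 2a=0\}$. A bar denotes reduction mod $2$, and $j:\Z_2\to\Z_4$ is the inclusion.

\begin{defn}\label{D:form}
An \emph{$n$-form} on $H$ consists of a symmetric bilinear form $\mu:V\times V\to\Z_2$ and the following further structure, according to $n$ mod $4$.
\begin{itemize}
\item[$n\equiv0$:] A function $\phi:\Hom(H,\Z_4)\to\Z_2$ with $\phi(x+y)=\phi(x)+\phi(y)+\mu(\bar x,\bar y)$ and $\phi(jv)=\mu(v,v)$.
\item[$n\equiv1$:] An element $\omega\in{}_2H$ with $\mu(v,v)=v(\omega)$, and a function $\phi:V\to\Z_4$ with $\phi(u+v)=\phi(u)+\phi(v)+j\mu(u,v)$.
\item[$n\equiv2$:] A function $\phi:\Hom(H,\Z_4)\to\Z_4$ with $\phi(x+y)=\phi(x)+\phi(y)+j\mu(\bar x,\bar y)$. Here we require $\mu(v,v)=0$ for all $v$.
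\item[$n\equiv3$:] An element $\omega\in{}_2H$ with $\mu(v,v)=v(\omega)$.
\end{itemize}
\end{defn}

In \S2 we attach to a framed admissible manifold $M$ an $n$-form $F$ on $H=H_{n-1}(M)$, with $\mu=\mu_M$. Let $b$ be the $n$-th Betti number of $M$. Let $\kappa$ be the Kervaire invariant of $M$ if $n\in\{15,31,63\}$, and put $\kappa=0$ otherwise. We call $(H,F,b,\kappa)$ the \emph{data} of $M$.

\begin{defn}\label{D:moves}
The \emph{topological moves} on data are the identity and
\[
\begin{array}{lll}
n=4: & \phi(x)\mapsto\phi(x)+\mu(\bar a,\bar x), & a\in\Hom(H,\Z);\\
n=6: & \phi(x)\mapsto\phi(x)+x(a), & a\in H.
\end{array}
\]
The \emph{homotopy moves} are the topological moves and
\[
\begin{array}{lll}
n=4: & \phi(x)\mapsto\phi(x)+\mu(\bar a,\bar x), & a\in\Hom(H,\Z_8);\\
n=7: & \omega\mapsto\omega+a, & a\in{}_2H\cap8H;\\
n=14,30,62: & \phi(x)\mapsto\phi(x)+x(a), & a\in{}_2H;\\
n=15: & \kappa\mapsto\kappa+1, & \text{provided }\omega\notin2H.
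\end{array}
\]
\end{defn}

We prove three theorems. The first is the homeomorphism classification.

\begin{thm}\label{T:top}
For framed admissible manifolds $M$ and $M'$ the following are equivalent:
\begin{itemize}
\item[(i)] there is an orientation preserving homeomorphism $M'\to M$;
\item[(ii)] there is an orientation preserving diffeomorphism $M'\to M\#\Sigma$ for some homotopy sphere $\Sigma$;
\item[(iii)] their data are isomorphic after a topological move.
\end{itemize}
Every $(H,F,b,\kappa)$ with $b\geq0$ even (and $\kappa=0$ unless $n=15,31,63$) occurs, except those with $b=0$, $\omega=0$ and $\kappa=1$. No other data occur.
\end{thm}

\begin{thm}\label{T:htpy}
Let $n\ne126$. Two framed admissible manifolds are homotopy equivalent, preserving orientation, if and only if their data are isomorphic after a homotopy move.
\end{thm}

Call $n$ \emph{rigid} if any two homotopy equivalent admissible $2n$-manifolds are homeomorphic.

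\begin{thm}\label{T:rigid}
An integer $n\ge4$, $n\ne126$, is rigid if and only if $n\notin\{4,7,14,15,30,62\}$. The integer $126$ fails to be rigid if and only if
\begin{equation}\label{E:126}
4\theta\in\eta\,\pi^s_{125}\quad\text{for some $\theta\in\pi^s_{126}$ of Kervaire invariant one.}
\end{equation}
\end{thm}

\begin{rem}
We have not decided \eqref{E:126}. Lin, Wang and Xu \cite{LWX} proved that $\pi_{126}^s$ contains elements of Kervaire invariant one, and asked whether one of them has order $2$. If so, \eqref{E:126} holds, and our proof gives Theorem \ref{T:htpy} for $n=126$ with the same moves as for $n=62$. We also do not determine the inertia groups, that is, the ambiguity of $\Sigma$ in Theorem \ref{T:top}.
\end{rem}

\begin{rem}
The plan of reading $\mu$, $\phi$ and $\omega$ from a framed bordism class over $K(H,n-1)$, and then applying the theorems of Freedman \cite{Freedman} and Kreck \cite{Kreck}, is due to Fang and Pan. However, their Theorem 1.9 (we refer to the arXiv version) needs correction within its own range. Its rigidity statement fails for $n=4,7,15$, and for $n=4$ the function $\phi$ depends on the framing. For $n\equiv1\pmod4$ the group $\pi^s_{2n}(K(\Z_2,n-1))$ is $\Z_4$ rather than $\Z_2$. For $n\equiv0\pmod 4$ the relation $\phi(jv)=\mu(v,v)$ must be imposed. The Kervaire invariant need not vanish when $b=0$. Finally, the constant $\delta$ left undetermined there equals $1$. Our proofs use no result of \cite{FP}.
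\end{rem}

\begin{rem}
Manifolds with torsion free homology were studied by Ishimoto \cite{Ishimoto}, and the corresponding Poincar\'e complexes by X.~Wang \cite{XWang}. That Kervaire classes in degrees $2^k-2$ control tangential homotopy equivalences is an idea of Madsen, Taylor and Williams \cite{MTW}; see also \cite{CH}. In dimension $7$, Crowley and Nordstr\"om \cite{CN} compare tangential homotopy equivalence with homeomorphism for $2$-connected manifolds.
\end{rem}

In \S2 we define the forms and, granting some homotopy theory, find how they change under a homotopy equivalence. That homotopy theory is developed in \S3 and \S4. In \S5 we carry out the surgery and prove the three theorems.

\section{The quadratic forms of a framed manifold}

We fix some conventions. Put $m=n-1$. Cohomology has $\Z_2$ coefficients unless others are shown, stable homotopy groups are reduced, and $\Z_d\subset\Q/\Z$. We use the following facts about the Kervaire invariant $\Kerv:\pi^s_{4l+2}\to\Z_2$.
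\begin{itemize}
\item It vanishes outside the stems $2^k-2$, where it is nonzero exactly on the elements detected by $h_{k-1}^2$ \cite{Browder}.
\item It is nonzero in stem $2^k-2$ exactly for $2\le k\le7$ \cite{MT,BJM,LWX,HHR}. In stems $14$, $30$ and $62$ it is nonzero on an element of order $2$ \cite{Toda,MT,Xu}.
\item It factors through $\pi_*(G/TOP)$, so it vanishes on the image of $\pi_*(STOP)$.
\end{itemize}

Put $\Gamma(H)=\pi^s_{2n}(K(H,m))$. For $\gamma\in\Gamma(H)$ and $u,v\in V$ let $\mu_\gamma(u,v)=\langle u\,Sq^2v,\gamma\rangle$. This is symmetric, since $uSq^2v+vSq^2u=Sq^2(uv)+Sq^1(uSq^1v)$.

Recall from \cite{Brown} that $\pi^s_{2n}(K(\Z_2,n))=\Z_2$ is detected by the functional operation $Sq^{n+1}$, and that $q_M(z)=z_*[M]$. Let $n$ be odd and $x\in\Hom(H,\Q/\Z)$, with Bockstein $\beta x\in H^n(K(H,m);\Z)=\Ext(H,\Z)$. The element $(\overline{\beta x})_*\gamma\in\Z_2$ is additive in $\beta x$, because products of torsion classes vanish on an integral homology class. So it equals $x(\omega_\gamma)$ for a unique $\omega_\gamma\in{}_2H$.

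\begin{prop}\label{P:groups}
Let $C$ denote $\Z$ or $\Z_{2^r}$.
\begin{itemize}
\item[(i)] If $H=\bigoplus C_i$ with $C_i$ cyclic of infinite or prime power order, then
\[\Gamma(H)=\bigoplus_i\Gamma(C_i)\oplus\bigoplus_{i<l}C_i\otimes C_l\otimes\Z_2.\]
The last summands are detected by the off-diagonal entries of $\mu_\gamma$, and groups $C_i$ of odd order contribute nothing. There are elements $w\in\Gamma(C)$, compatible with reduction of coefficients, such that for $x,y\in\Hom(H,C)$
\begin{equation}\label{E:quad}
(x+y)_*\gamma=x_*\gamma+y_*\gamma+\mu_\gamma(\bar x,\bar y)\,w.
\end{equation}
Moreover $\mu_w=0$.
\item[(ii)] The groups $\Gamma(C)$ are as follows.
\[
\begin{array}{|c|c|c|c|c|}\hline
n \bmod 4&0&1&2&3\\ \hline
C=\Z&\Z_2\oplus\Z_2&\Z_2&\Z_4&0\\
C=\Z_2&\Z_2&\Z_4&\Z_2&\Z_2\\
C=\Z_{2^r},\ r\ge2&\Z_2\oplus\Z_2&\Z_2\oplus\Z_2&\Z_4&\Z_2\\ \hline
\end{array}
\]
\item[(iii)] For $n$ even, $\Gamma(\Z)\to\Gamma(\Z_{2^r})$ is onto, and bijective if $r\ge2$. The element $w\in\Gamma(\Z)$ is nonzero. The homomorphism $\gamma\mapsto\mu_\gamma$ on $\Gamma(C)$ is nonzero if $n\equiv0$ and zero if $n\equiv2\pmod4$.
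\item[(iv)] For $n$ odd, $\mu_\gamma(v,v)=v(\omega_\gamma)$. The map $\omega:\Gamma(C)\to{}_2C$ is onto with kernel $\{0,w\}$, and $w\ne0$ exactly when $n\equiv1\pmod4$.
\end{itemize}
\end{prop}

Put $d=4$ for $n$ even and $d=2$ for $n\equiv1\pmod4$. If $n\equiv0\pmod4$, fix a homomorphism $\chi:\Gamma(\Z_4)\to\Z_2$ with $\chi(w)=1$. If $n\equiv1,2\pmod4$, fix an isomorphism $\chi:\Gamma(\Z_d)\to\Z_4$; then $\chi(w)=2$. Define
\[\phi_\gamma(x)=\chi(x_*\gamma),\qquad x\in\Hom(H,\Z_d).\]
Let $F_\gamma$ consist of those of $\mu_\gamma,\phi_\gamma,\omega_\gamma$ that are defined.

\begin{thm}\label{T:forms}
The map $\gamma\mapsto F_\gamma$ is a bijection from $\Gamma(H)$ to the set of $n$-forms on $H$.
\end{thm}

\begin{defn}
Let $M$ be a framed admissible manifold, $H=H_m(M)$, and $p:M\to K(H,m)$ the map inducing the identity of $H$. Put $\gamma_M=p_*[M]\in\Gamma(H)$. The \emph{$n$-form of $M$} is $F_{\gamma_M}$.
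\end{defn}

The behaviour of this form under homotopy equivalences is governed by the $(n+1)$-skeleton of $K(\Z_d,m)$,
\[Y_d=S^{m}\cup_d e^{n}\cup_\eta e^{n+1}.\]
Let $\Psi:\pi^s_{2n}(Y_d)\to\Gamma(\Z_d)$ be induced by the inclusion. Collapsing $S^m$ sends $\alpha\in\pi_{2n}^s(Y_d)$ to a pair $(\alpha_1,\alpha_2)\in\pi_n^s\oplus\pi_{n-1}^s$. The pairs that occur are those with $d\alpha_1+\eta\alpha_2=0$.

\begin{thm}\label{T:skel}
Let $n\not\equiv3\pmod4$.
\begin{itemize}
\item[(i)] If $n\neq4$ and $n+2$ is not a power of $2$, then $\Psi=0$.
\item[(ii)] If $n+2=2^k\ge16$, then $\Psi(\alpha)=\Kerv(\alpha_1)\,w$.
\item[(iii)] If $n=4$, then $\Psi(\alpha)=\bar\alpha_2\,w$, where $\bar\alpha_2\in\pi_3^s\otimes\Z_2=\Z_2$.
\item[(iv)] If $n=6$, then $\Psi$ sends $\sigma$ on the bottom cell to a generator.
\end{itemize}
\end{thm}

Now let $M$ be framed and admissible, and let $X$ be $M$ with an open disc removed. It is an $(m-1)$-connected complex of dimension at most $n+1$, up to homotopy. Stably $M\simeq X\vee S^{2n}$, and $X$ is its own Spanier--Whitehead $2n$-dual. So each $g\in\{X,S^0\}=[X,SG]$ has a dual $\alpha_g\in\pi^s_{2n}(X)$. A stable map $z:X\to S^i$, where $i=n$ or $n+1$, has a dual $\hat z:S^{2n-i}\to X$. It represents the Poincar\'e dual homology class, and it is an unstable map by the Freudenthal theorem. We have
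\begin{equation}\label{E:dual}
z\circ\alpha_g=\pm\, g\circ\hat z .
\end{equation}

Let $f:M'\to M$ be an orientation preserving homotopy equivalence, with $M'$ framed. Then $f_*[M']-[M]\in\pi_{2n}^s(M)$ has degree zero, so it equals $\alpha_g$ for a unique $g$. This $g$ is the restriction to $X$ of the tangential normal invariant of $f$; see \cite{MTW} and \cite[\S6]{CH}. Identifying $M'$ with $M$ by $f$, we get
\begin{equation}\label{E:change}
\gamma_{M'}=\gamma_M+p_*\alpha_g,\qquad q_{M'}(z)=q_M(z)+z_*\alpha_g.
\end{equation}
We use three standard facts of surgery theory \cite{BrowderBook,KS}.
\begin{itemize}
\item[(N1)] If $f$ is a homeomorphism, then $g$ lifts to $STOP$.
\item[(N2)] Every $g$ that lifts to $SO$ arises from a change of framing of $M$. (A map $X\to SO$ extends over $M$, by the stable splitting.)
\item[(N3)] If $n$ is even, or $n=7,15$, then every $g$ arises from some $f$.
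\end{itemize}
To see (N3), represent $[M]+\alpha_g$ by a degree one normal map from a framed manifold. For $n$ even its surgery obstruction is zero, since both signatures vanish. For $n=7,15$ we can remove the obstruction by adding a framed manifold of Kervaire invariant one, which does not alter the reduced class.

\begin{thm}\label{T:change}
Let $f:M'\to M$ be as above. If $n\ne126$, the data of $M'$ and $M$ differ by a homotopy move. If $f$ is a homeomorphism they differ by a topological move, for any $n$. Conversely, every homotopy move on the data of $M$ is produced by some $f$, and every topological move by a change of framing.
\end{thm}

We prove this now, assuming Proposition \ref{P:groups}, Theorem \ref{T:skel} and the preliminaries at the start of \S3.

\begin{proof}
Clearly $H$, $b$ and $\mu$ are preserved. We examine $\omega$, $\phi$ and $\kappa$ in turn; for each $n$, at most one of them will be able to change. Since $\dim X\le n+1$, each class in $H^n(X;\Z)$ is represented by a map $X\to S^n$. Stably, two representatives differ by a map factoring through $\eta:S^{n+1}\to S^n$.

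\smallskip
\emph{The element $\omega$.} By \eqref{E:change}, the change in $x(\omega)$ is the mod $2$ Hopf invariant of $z\alpha_g\in\pi_n^s$, where $z:X\to S^n$ represents $\beta x$. It vanishes unless $n=7$ \cite{Adams}.

Let $n=7$. Since $\eta\pi_6^s=0$, the rule $z\mapsto z\alpha_g$ defines a homomorphism from $\Ext(H,\Z)$ to $(\pi_7^s)_{(2)}=\Z_{16}$. It is evaluation at some $a'\in H$ with $16a'=0$, and $\omega$ changes by $8a'\in{}_2H\cap 8H$. Every such $a'$ defines a map $S^6\cup_{16}e^7\to X$. Taking for $\alpha_g$ the image of a coextension of $15\sigma$, we change $\omega$ by $8a'$.

Suppose $g$ lifts to $STOP$. As $z$ is a torsion class, $\hat z\in\pi_7(X)$ has finite order. By \eqref{E:dual}, $z\alpha_g$ therefore comes from a torsion element of $\pi_7(STOP)$. The group $\pi_7(SO)=\Z$ injects into $\pi_7(STOP)$, so the torsion subgroup embeds in $\pi_7(TOP/O)=\Z_{28}$. Its image in $\Z_{16}$ consists of even elements, and $\omega$ does not change.

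\smallskip
\emph{The function $\phi$.} Compress $x\in\Hom(H,\Z_d)$ to a map $x:X\to Y_d$. By \eqref{E:change},
\begin{equation}\label{E:phi}
\phi_{M'}(x)-\phi_M(x)=\chi\Psi(x\alpha_g).
\end{equation}
The components of $x\alpha_g$ are $z_1\alpha_g$ and $z_2\alpha_g$, where $z_1:X\to S^n$ represents $\pm\beta x$ and $z_2:X\to S^{n+1}$ represents $Sq^2\bar x$ mod $2$. In case (i) of Theorem \ref{T:skel} nothing changes.

Let $n+2=2^k\ge16$. The change is $j\Kerv(z_1\alpha_g)$, which vanishes for $k\geq8$. It also vanishes if $g$ lifts to $STOP$, by \eqref{E:dual}. In general $\eta\pi^s_{n-1}$ lies in Adams filtration at least $3$, so $z\mapsto\Kerv(z\alpha_g)$ is a homomorphism on $H^n(X;\Z)$. On $\Ext(H,\Z)$ it is evaluation at some $a\in{}_2H$, and $\phi(x)$ changes by $x(a)$. Conversely, each $a\in{}_2H$ defines a map $S^m\cup_2e^n\to X$. If $\theta\in\pi_n^s$ has order $2$ and Kervaire invariant one, the image of a coextension of $\theta$ realizes $a$. Such a $\theta$ exists for $n=14,30,62$.

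Let $n=4$. Put $a=g_*:H=\pi_3(X)\to\pi_3^s=\Z_{24}$. By Theorem \ref{T:skel}(iii) and \eqref{E:dual}, $\phi(x)$ changes by $\bar a(\hat z_2)=\mu(\bar a,\bar x)$. Every $a$ occurs, since $\pi_4^s=0$. This gives exactly the homotopy moves. Since $\pi_4(SO)=0$ and $\pi_3(SO)=\Z$ maps onto $\pi_3^s$, every integral $a$ comes from a map to $SO$. If $g$ lifts to $STOP$, then $a$ factors through $\pi_3(STOP)$. The torsion subgroup of this group embeds in $\pi_3(TOP/O)=\Z_2$, so it maps to even elements of $\Z_{24}$. Hence $\bar a$ kills the torsion of $H$ and has an integral lift.

Let $n=6$. Two functions $\phi$ with the same $\mu$ differ by $x\mapsto x(a)$ for some $a\in H$. Given $a:S^5\to X$, take $\alpha_g=a\circ\sigma$. Then $g$ is $\pm\sigma$ composed with a map $X\to S^7$, so it lifts to $SO$. By Theorem \ref{T:skel}(iv), $\phi(x)$ changes by $\pm x(a)$, with a sign independent of $x$.

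\smallskip
\emph{The invariant $\kappa$.} Let $n+1=2^k$ with $k=4,5,6$, and put
\[v=\Kerv\circ g_*:H=\pi_{m}(X)\to\Z_2.\]
A class $z\in H^n(X)$ compresses to $X\to S^n\cup_2e^{n+1}$. Let $z':X\to S^{n+1}$ be the composite with the collapse; it represents $Sq^1z$ mod $2$. By Lemma \ref{L:moore} and \eqref{E:dual},
\[z_*\alpha_g=\Kerv(z'\alpha_g)=\langle v\,Sq^1z,[M]\rangle=\langle z\,Sq^1v,[M]\rangle.\]
So the Arf invariant changes by
\[q_M(Sq^1v)=v(\omega)=\mu(v,v).\]
If $g$ lifts to $STOP$, then $v=0$.

For $n=15$ we have $2\sigma^2=\eta\sigma^2=0$ \cite{Toda}, so $\sigma^2$ extends to a stable map $Y_2\to S^0$. Composing it with maps $X\to Y_2$ realizes every $v\in V$. Thus $\kappa$ can change exactly when $\omega\notin2H$.

For $n=31,63$, compress $v$ to $X\to Y_2$ and put $\alpha=v\alpha_g$. Then $2\alpha_1+\eta\alpha_2=0$, and $\Kerv(\alpha_2)=\mu(v,v)$ by \eqref{E:dual}. By (E1) and (E2) of \S3, neither $h_k$ nor $h_0h_k$ survives. So $\alpha_1$ has Adams filtration at least $3$, and $2\alpha_1$ at least $4$. If $\Kerv(\alpha_2)=1$, then $\eta\alpha_2$ would be detected in filtration $3$ by $h_1h_{k-1}^2$. (This class is nonzero, and it is not a boundary since $\Ext^1$ vanishes in stem $2^k$.) Hence $\mu(v,v)=0$, and $\kappa$ does not change.

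Together with (N1)--(N3), this proves the theorem.
\end{proof}

\section{Stable homotopy calculations}

We write $\Ext^s(Z)$ for the $s$-line of the mod $2$ Adams spectral sequence of $Z$, omitting $Z$ for the sphere. The following facts are known.
\begin{itemize}
\item[(E1)] $\Ext^1$ has basis $h_i$, in stem $2^i-1$. $\Ext^2$ has basis $h_ih_l$ with $i\le l$ and $l\ne i+1$. Also $d_2h_k=h_0h_{k-1}^2\ne0$ for $k\ge4$ \cite{Adams}.
\item[(E2)] $h_1^2h_i\ne0$ for $i\ge3$. For $i\ge4$ we have $h_1h_i^2\ne0$, $h_0^2h_i^2\ne0$ and $\Ext^{3,2^i}=0$ \cite{Adams,JWang,Lin}.
\item[(E3)] $\Ext$ vanishes in stem $13$. In stems $14$ and $15$, $\Ext^3$ is spanned by $h_0h_3^2$ and $h_0^2h_4$. Also $h_0^2h_3^2=0$ and $d_3(h_0h_4)=h_0d_0\ne0$ \cite{MT}.
\end{itemize}

The next lemma is classical; we include its short proof.

\begin{lem}\label{L:moore}
Let $k\ge4$, and let $\alpha\in\pi^s_{2^k-1}(S^0\cup_2e^1)$ project to $\theta\in\pi^s_{2^k-2}$. Then $Sq^{2^k}$ is nonzero in the mapping cone of $\alpha$ if and only if $\Kerv(\theta)=1$.
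\end{lem}

\begin{proof}
By (E1), in this stem $\Ext^1$ of the Moore spectrum is spanned by $h_k$ on the bottom cell, and $\Ext^2$ vanishes. So if $Sq^{2^k}$ is zero, $\alpha$ and $\theta$ have filtration at least $3$.

If it is nonzero, then $Sq^{2^k}$ is also nonzero on the bottom class of the dual complex $S^0\cup_\theta e^{2^k-1}\cup_2e^{2^k}$, as decomposable operations vanish there. In Adams' decomposition $Sq^{2^k}=\sum a_{il}\Phi_{il}$ \cite{Adams}, only $\Phi_{k-1,k-1}$ has degree $2^k-1$. It is therefore nonzero, and $h_{k-1}^2$ detects $\theta$.
\end{proof}

Let $E=\Sigma^m\mathrm HH$ be the Eilenberg--Mac Lane spectrum of $H$, and let $D$ be the fibre of $\Sigma^\infty K(H,m)\to E$. There is a natural $3m$-connected map
\[D\to D_2E=(E\wedge E)_{h\Sigma_2},\]
and the product $uv\in H^*K(H,m)$ of two stable classes restricts on $D$ to the transfer $\langle u,v\rangle$ of $u\otimes v$; see \cite{Milgram,AK}. Since $2n\le3m-1$, we have $\Gamma(H)=\pi_{2n}(D_2E)$. The case $H=\Z$ of the calculation below is due to Mahowald and Williams \cite{MW}, and the method goes back to Milgram \cite{Milgram}.

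\begin{proof}[Proof of Proposition \ref{P:groups}]
We have $D_2(E\vee E')=D_2E\vee D_2E'\vee(E\wedge E')$, and
\[\pi_2(\mathrm HA\wedge \mathrm HB)=A\otimes B\otimes\Z_2.\]
For cyclic $A$ and $B$ this group is detected by $x\otimes Sq^2x'$, where $x,x'$ are the fundamental classes. Away from $2$, $D_2E$ is a retract of $E\wedge E$, so $\Gamma(H)$ is a $2$-group. For $H=C$, let $w$ be the image of the generator of $\pi_{2n}(E\wedge E)$. Then the splitting and \eqref{E:quad} follow by naturality.

Now let $H=C$, and measure degrees and stems from $2m$, so that $\Gamma(C)$ is stem $2$. Let $x\in H^m(E)$ be the generator. For finite $C$, let $y\in H^{m+1}(E)$ be the reduction of the integral Bockstein class. Then $Sq^1x=\epsilon y$, where $\epsilon=1$ for $C=\Z_2$ and $\epsilon=0$ otherwise. Let $P$ and $Q$ be the external squares of $x$ and $y$, and let $\xi$ generate $H^1(B\Sigma_2)$. A basis of $H^*(D_2E)$ in degrees $0$ to $3$ is
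\begin{gather*}
P;\qquad \xi P,\ t_0=\langle x,y\rangle;\qquad \xi^2P,\ Q,\ c=\langle x,Sq^2x\rangle;\\
\xi^3P,\ \xi Q,\ t_1=\langle x,Sq^3x\rangle,\ t_2=\langle x,Sq^2y\rangle,\ t_3=\langle y,Sq^2x\rangle.
\end{gather*}
For $C=\Z$ the classes involving $y$ are omitted. Note that $c$ evaluates to $\mu_\gamma(x,x)$ on $\gamma$. For odd $n$, $Q$ evaluates to $y_*\gamma$, that is, it detects $\omega_\gamma$. The Nishida relations give
\[
\begin{array}{ll}
Sq^1P=m\,\xi P+\epsilon t_0,& Sq^2P=\binom m2\xi^2P+\epsilon Q+c,\\[2pt]
Sq^1\xi P=(m+1)\xi^2P,& Sq^2\xi P=\binom{m+1}2\xi^3P+\epsilon\,\xi Q,\\[2pt]
Sq^1t_0=0,& Sq^2t_0=t_2+t_3,\\[2pt]
Sq^1\xi^2P=m\,\xi^3P,& Sq^1Q=(m+1)\xi Q,\qquad Sq^1c=t_1+\epsilon t_3.
\end{array}
\]
From these we read off a minimal presentation over the Steenrod algebra. Only generators of degree at most $2$ and relations of degree at most $3$ matter.
\[
\begin{array}{|c|c|l|l|}\hline
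C&n\bmod4&\text{generators}&\text{relations}\\ \hline
\Z&0&P,\ \xi^2P&Sq^2Sq^1P\\
\Z&1&P,\ \xi P&Sq^1P,\ \ Sq^2(\xi P)\\
\Z&2&P,\ \xi^2P&Sq^2Sq^1P+Sq^1(\xi^2P)\\
\Z&3&P,\ \xi P&Sq^1P\\ \hline
\Z_2&0,2&P,\ \xi P,\ \xi^2P,\ Q&Sq^1(\xi P),\ \ Sq^1Q\\
\Z_2&1&P,\ \xi P,\ Q&Sq^2(\xi P)+Sq^1Q\\
\Z_2&3&P,\ \xi P,\ Q&\text{none}\\ \hline
\end{array}
\]
For $C=\Z_{2^r}$ with $r\ge2$, add to the presentation for $\Z$ the generators $t_0$ and $Q$, the relation $Sq^1t_0$, and, if $n$ is even, the relation $Sq^1Q$.

Each generator gives a class in filtration $0$. A relation $Sq^1t$ on a single generator $t$ gives an infinite $h_0$-tower on that class. Each remaining relation gives one class in stem $2$ and filtration $1$. There is nothing above that class, because $Sq^1$ times the relation is nonzero in the free module. The class is an $h_0$-multiple exactly for $C=\Z$, $n\equiv2$ (and its image for $r\ge2$), and for $C=\Z_2$, $n\equiv1$.

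We turn to the differentials. Classes of filtration at most $1$ are never boundaries.

If $C=\Z$, or if $C=\Z_2$ and $n$ is odd, stem $1$ has nothing in positive filtration. So all of stem $2$ survives.

If $n$ is odd and $r\ge2$, stem $2$ consists of the classes from $C=\Z$ and the class dual to $Q$. There is a surviving class with $Q\neq0$, because $\Z_2\to\Z_{2^r}$ pulls $Q$ back to $Q$. So again all of stem $2$ survives.

If $n$ is even and $C$ is finite, stem $0$ is a single class and stem $1$ is a single infinite tower. Stem $2$ consists of classes from $C=\Z$ and the tower on $Q$. The homotopy groups are finite, so the tower in stem $1$ must be hit. By $h_0$-linearity the whole tower on $Q$ then supports nonzero differentials, and exactly the classes from $\Z$ survive.

This proves (ii) and the first assertion of (iii). It also shows that
\begin{equation}\label{E:filt}
\text{$\pi_{2n}(D_2E)$ has no nonzero element of Adams filtration $\ge2$.}
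\end{equation}

The class $Sq^2P$ vanishes on spherical classes, so on them $c=\binom m2\xi^2P+\epsilon Q$. For $n$ odd, $\xi^2P=Sq^1\xi P$ also vanishes on them, whence $\mu_\gamma(v,v)=v(\omega_\gamma)$. For $n$ even, $Q$ vanishes on them and $\xi^2P$ does not. This gives the assertion on $\mu$ in (iii).

It remains to locate $w$. It comes from $C=\Z$, where $\xi^2P$ and $c$ pull back on $E\wedge E$ to $0$ and $Sq^2(x\otimes x)$. So $w$ has positive filtration. In the cofibre sequence
\[E\wedge E\to D_2E\to\Sigma^{-1}D_2(\Sigma E)\]
the connecting map is the transfer. Hence $w=0$ if and only if $c$ is nonzero on the group $\Gamma(C)$ formed with $n+1$ in place of $n$. By the previous paragraph $w\ne0$ for $C=\Z$ and $n$ even, and for every $C$ when $n\equiv1\pmod4$. In these cases $w$ is the nonzero element of filtration $1$. For $n\equiv3\pmod4$ we have $\Gamma(\Z)=0$, so $w=0$. The remaining assertions follow.
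\end{proof}

\section{Proofs of Theorems \ref{T:forms} and \ref{T:skel}}

\begin{proof}[Proof of Theorem \ref{T:forms}]
Let $n$ be even and let $\rho:\Z_4\to\Z_2$ be reduction. Then $\rho_*$ is onto. Since $j\rho$ is multiplication by $2$, \eqref{E:quad} gives
\begin{equation}\label{E:j}
j_*\rho_*\gamma=2\gamma+\mu_\gamma(\rho,\rho)\,w,\qquad\gamma\in\Gamma(\Z_4).
\end{equation}
So $j_*$ sends the generator of $\Gamma(\Z_2)$ to $w$. For $n\equiv0\pmod4$ this is the relation $\phi(jv)=\mu(v,v)$. The other conditions of Definition \ref{D:form} follow from Proposition \ref{P:groups}. Thus $F_\gamma$ is an $n$-form.

An $n$-form on $\bigoplus C_i$ is determined by the forms induced on the $C_i$ and the off-diagonal entries of $\mu$. By Proposition \ref{P:groups}(i) it suffices to treat $H=C$. There $\gamma\mapsto F_\gamma$ is injective, by Proposition \ref{P:groups}(iii),(iv) and \eqref{E:j}. We count the forms, for $C=\Z$, $\Z_2$ and $\Z_{2^r}$ ($r\geq 2$) in this order.
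\begin{itemize}
\item For $n\equiv0$, a form is determined by $\mu$ and one value of $\phi$, and by $\mu$ alone if $C=\Z_2$. There are at most $4,2,4$ forms.
\item For $n\equiv1$, the identity $\phi(2v)=0$ gives $\phi(v)\equiv v(\omega)$ mod $2$. There are at most $2,4,4$ forms.
\item For $n\equiv2$, $\phi$ is a homomorphism. There are at most $4,2,4$ forms.
\item For $n\equiv3$, a form is determined by $\omega$. There are at most $1,2,2$ forms.
\end{itemize}
These are the orders of the groups $\Gamma(C)$.
\end{proof}

For Theorem \ref{T:skel} we localize at $2$ and put $Y=Y_d$ and $K=K(\Z_d,m)$. For $u\in\Ext$, write $u[0]$ for its image in $\Ext(Y)$ under the inclusion of the bottom cell. If $d=4$, then
\[H^*Y=H^*(S^m\cup_\eta e^{n+1})\oplus H^*S^n\]
over the Steenrod algebra. We write $u[1]$ for classes in the second summand. Since the $n$-cell is attached by $4$, we have $d_2[1]=h_0^2[0]$.

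Call a class of $\Ext^2(Y)$ in stem $2n$ \emph{negligible} if it is a sum of products $u\,h_i$, with $i\ge2$ and $u\in\Ext^1(Y)$ in a stem greater than $n$.

\begin{lem}\label{L:neg}
Let $\alpha\in\pi_{2n}^s(Y)$ have Adams filtration at least $2$, with class $[\alpha]\in\Ext^2(Y)$, possibly zero. If $[\alpha]$ is negligible, then $\Psi(\alpha)=0$. If $n+2=2^k$ and $[\alpha]-h_0h_k[0]$ is negligible, then $\Psi(\alpha)=w$.
\end{lem}

\begin{proof}
Let $I$ be the fibre of $S^0\to\mathrm H\Z$; it is $0$-connected. So $K\wedge I$ is $m$-connected, and $K\wedge I\to\Sigma^\infty K$ lifts uniquely to the fibre $D$. We obtain a map
\[\lambda:Y\wedge I\to K\wedge I\to D\to D_2E.\]
As $\dim Y=n+1$, the element $\alpha$ has a unique lift $\tilde\alpha\in\pi_{2n}(Y\wedge I)$, and $\Psi(\alpha)=\lambda\tilde\alpha$.

Tensor the exact sequence $0\to H^*\Sigma I\to H^*\mathrm H\Z\to\Z_2\to0$ with $H^*Y$. Since $\Ext(Y\wedge \mathrm H\Z)$ vanishes above stem $n+1$, the connecting map
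\[\delta:\Ext^{s-1}(Y\wedge I)\to\Ext^s(Y)\]
is an isomorphism in stem $2n$. It is the map induced by $Y\wedge I\to Y$, which has filtration one. No differential hits $\Ext^{\le2}(Y)$ in stem $2n$. So $\tilde\alpha$ has filtration at least $1$, with class $\delta^{-1}[\alpha]$. By \eqref{E:filt}, $\Psi(\alpha)$ is determined by $\lambda_*\delta^{-1}[\alpha]\in\Ext^1(D_2E)$.

For $i\ge1$ let $\tilde h_i\in\Ext^0(I)$ correspond to $h_i$. Then $\delta^{-1}(uh_i)$ is the external product $u\,\tilde h_i$. In a negligible product, $u$ lies in a stem between $n+1$ and $2n-3$. In those stems $\Ext^1(K)=\Ext^1(E)=0$, because $H^*E\to H^*K$ is bijective through degree $2m$. So $u\tilde h_i$ maps to zero in $\Ext^1(K\wedge I)$. This proves the first assertion.

For the second, consider the corresponding map $\lambda:S^m\wedge I\to D$ for the coefficient group $\Z$. It is part of a map of fibre sequences over $\Sigma^m\mathrm H\Z$. The operation $Sq^{2^k}$ vanishes on the fundamental class of $K(\Z,m)$, since $2^k>m$. So it is the transgression of a class in $H^{2n}(D)$. The pullback of that class pairs nontrivially with $\tilde h_k$. Hence $\lambda_*\tilde h_k$ is the nonzero class of filtration $0$ in stem $2n$. As $n\equiv2\pmod4$, its $h_0$-multiple detects $w$, by \S3. Now reduce the coefficients mod $4$.
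\end{proof}

\begin{proof}[Proof of Theorem \ref{T:skel}]
We compute $\Ext^1(Y)$ and $\Ext^2(Y)$ in stem $2n$ from (E1). The three cells contribute the stems $n+1$, $n$ and $n-1$ of the sphere.

\smallskip
\emph{The case $n\equiv1\pmod4$.} None of these stems contains a class of $\Ext^1$, and stem $n$ contains no class of $\Ext^2$. Stem $n-1$ contains only $h_1h_i$, when $n-1=2^i\geq 8$. This class does not lift to $Y$, because $h_1^2h_i\ne0$. Stem $n+1$ contains only classes $h_ih_l$ with $i,l\ge2$, and $h_i[0]\cdot h_l$ is negligible. So $\Psi=0$ by Lemma \ref{L:neg}.

\smallskip
\emph{The case $n$ even, $n\ge8$.} The $n$-cell contributes only classes $h_i[1]\cdot h_l$ with $i\ge1$ and $l\ge2$. These are negligible. The top cell contributes only when $n=2^i$. Then $h_i$ does not lift, since $h_1h_i\ne0$. The class $h_0h_i$ lifts to $u\,h_i$, where $u\in\Ext^1(Y)$ is the lift of $h_0$ in stem $n+1$; this is negligible too. The bottom cell contributes only when $n+2=2^k$. This completes the proof of (i).

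Let $n+2=2^k\ge16$. Then $\Ext^1(Y)$ is spanned by $h_k[0]$, and $\Ext^2(Y)$ has basis
\[A=h_0h_k[0],\qquad B=h_{k-1}^2[1].\]
We have $d_2(h_k[0])=h_0h_{k-1}^2[0]$, which is nonzero since $\Ext^2$ vanishes in stem $2^k-3$. So every $\alpha$ has filtration at least $2$. Write $[\alpha]=sA+tB$. Then $\Psi(\alpha)=sw$ by Lemma \ref{L:neg}, and $t=\Kerv(\alpha_1)$. We must show that $s=t$.

For $k\ge5$ we have $d_2A=d_2B=h_0^2h_{k-1}^2[0]$. By (E2) the class $h_0^2h_{k-1}^2$ is nonzero and not an $h_1$-multiple, so it is nonzero in $\Ext(Y)$. Hence $s=t$.

Let $k=4$. By (E3), $h_0d_0[0]$ is nonzero in $\Ext(Y)$. The only possible sources of a $d_2$ hitting it are $h_0^2h_4[0]$ and $h_0h_3^2[1]$, and both are $d_2$-cycles. So $d_3A=h_0d_0[0]\ne0$, and $(s,t)=(1,0)$ does not occur. It suffices to show that $(1,1)$ occurs. Let $\tilde\theta\in\pi^s_{2n}(S^m\cup_2e^n)$ be a coextension of $\sigma^2$. It is detected by $Sq^{n+2}$, by Lemma \ref{L:moore}. That operation vanishes on $H^m(K(\Z_2,m))$, so $\tilde\theta$ is nonzero in $\Gamma(\Z_2)$. Push $\tilde\theta$ into $Y_4$ by the map covering $j$, which has degree one on the $n$-cell. The resulting $\alpha$ has $\alpha_1=\sigma^2$, and $\Psi(\alpha)=w$ by \eqref{E:j}. This proves (ii).

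\smallskip
\emph{The case $n=6$.} The element $\sigma$ on the bottom cell is detected by $Sq^8$, so as above it is nonzero in $\Gamma(\Z_2)$. It therefore generates $\Gamma(\Z_4)=\Z_4$. This is (iv).

\smallskip
\emph{The case $n=4$.} Since $\pi_4^s=\pi_5^s=0$, the map $\alpha\mapsto\alpha_2$ is an isomorphism onto the cyclic group $\pi_3^s$. The element $\Psi(\alpha)$ is zero in homology, so it lies in $\{0,w\}$. Thus (iii) holds unless $\Psi=0$.

If $\Psi=0$, then by \eqref{E:phi} the function $\phi$ is invariant under orientation preserving homotopy equivalences. Take $M=SU(3)$, and let $x$ generate $H^3(M;\Z_4)$. Inversion preserves orientation and sends $x$ to $-x$. But $\phi(x)+\phi(-x)=\mu(\bar x,\bar x)=1$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{T:top}, \ref{T:htpy} and \ref{T:rigid}}

We use the splitting $\Omega^{fr}_{2n}(K(H,m))=\pi^s_{2n}\oplus\Gamma(H)$.

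For $n$ odd, the reductions of torsion classes form an isotropic subspace of $H^n(M)$, whose annihilator is the reduction of $H^n(M;\Z)$. On that subspace $q_M$ is given by $\omega$. Consequently:
\begin{itemize}
\item[$(*)$] If $\omega=0$, then $q_M$ induces a nonsingular form of rank $b$ on $(H^n(M;\Z)/\text{torsion})\otimes\Z_2$, with the same Arf invariant as $q_M$.
\end{itemize}

\begin{lem}\label{L:real}
The data that occur are those stated in Theorem \ref{T:top}.
\end{lem}

\begin{proof}
The intersection form is skew-symmetric for $n$ odd, and even of signature zero for $n$ even. So $b$ is even. By $(*)$, $b=0$ and $\omega=0$ force $\kappa=0$.

Conversely, Theorem \ref{T:forms} provides a class in $\Omega^{fr}_{2n}(K(H,m))$ with form $F$, whose first component has Kervaire invariant $\kappa$ if $n$ is odd. Surgery below the middle dimension represents it by an $n$-connected map $M\to K(H,m)$. Then $M$ is admissible and $H_m(M)=H$.

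Every class in $H_n(M)$ is spherical, by the Hurewicz theorem, and so is represented by an embedded sphere. Suppose $u\in H_n(M)$ is primitive modulo torsion, with $u\cdot u=0$ for $n$ even, or $q_M(u)=0$ for $n$ odd. Then framed surgery on $u$ is possible \cite{KM,Brown}. It lowers $b$ by $2$, and preserves $H$ and the bordism class.

If $b>0$ and $n$ is even, such a $u$ exists. If $b>0$, $n$ is odd and $\omega\ne0$, we obtain one by adding a torsion class, if necessary, to any primitive class. If $\omega=0$, one exists by $(*)$ unless $b=0$ or $(b,\kappa)=(2,1)$. So we reach the least permitted value of $b$. Connected sums with the null-bordant framed manifold $S^n\times S^n$ give all larger values.
\end{proof}

\begin{lem}\label{L:unique}
If framed admissible manifolds $M_0$ and $M_1$ have isomorphic data, then $M_0\#\Sigma$ and $M_1$ are diffeomorphic, preserving orientation, for some homotopy sphere $\Sigma$.
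\end{lem}

\begin{proof}
For $n$ odd and $n\ne7$, the two Kervaire invariants agree. For $n=7$ we first make them zero. If one of the manifolds has Kervaire invariant one, then by $(*)$ it has an integral class $a:X\to S^7$ with $q(a)=1$. Change the framing by $g=\sigma\circ a$. By \eqref{E:change} this adds $\langle z\cup a,[M]\rangle$ to $q(z)$, so it adds $q(a)=1$ to the Arf invariant. The data are unchanged, by Theorem \ref{T:change}.

By Theorem \ref{T:forms}, the two classes in $\Omega_{2n}^{fr}(K(H,m))$ now differ by an element of $\pi^s_{2n}$ with zero surgery obstruction. This element is represented by a framed homotopy sphere $\Sigma$ \cite{KM}. After replacing $M_0$ by $M_0\#\Sigma$, the manifolds are framed bordant over $K(H,m)$.

Their maps to $K(H,m)\times EO\to BO$ are $n$-connected. Passing to the Moore--Postnikov stage, we get bordant normal $(n-1)$-smoothings in a common normal $(n-1)$-type. The Euler characteristics are equal. Under these hypotheses, Kreck \cite[Theorems C and D]{Kreck} proves that
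\[M_0\#W_r\cong M_1\#W_r\quad\text{for some }r,\qquad W_r=\#_r(S^n\times S^n),\]
and that $M_0\cong M_1$ if $n$ is odd or if $M_0$ has a connected summand $S^n\times S^n$. These diffeomorphisms come from oriented $s$-cobordisms, so they preserve orientation. If $n$ is even and $b>0$, the Whitney trick splits off such a summand along a hyperbolic plane in $H_n(M_0)$.

There remains the case $n$ even, $b=0$. Here $H_n(M_i\#W_r)/\text{torsion}=H_n(W_r)$. Let $U_i$ be the cobordism from $M_i$ to $M_i\#W_r$ given by $r$ trivially attached $n$-handles. Every isometry of $H_n(W_r)$ is induced by a diffeomorphism of $W_r$ fixing a disc \cite{Kreck79}. So we may choose the diffeomorphism $M_0\#W_r\cong M_1\#W_r$ in such a way that the belt spheres of $U_0$ and of $U_1$ have the identity as their intersection matrix. The union of $U_0$ and $-U_1$ is then a simply connected $h$-cobordism, and $M_0\cong M_1$.
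\end{proof}

\begin{proof}[Proof of Theorem \ref{T:top}]
Clearly (ii) implies (i), and (i) implies (iii) by Theorem \ref{T:change}. Given (iii), realize the move by a change of framing and apply Lemma \ref{L:unique} to obtain (ii). The last assertions are Lemma \ref{L:real}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:htpy}]
Necessity is part of Theorem \ref{T:change}. For sufficiency, realize the move by a homotopy equivalence $M''\to M$. Then $M''$ and $M'$ have isomorphic data, so they are homeomorphic, preserving orientation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rigid}]
If $n\notin\{4,7,14,15,30,62,126\}$, every homotopy move is topological. Choosing orientations to match, we see from Theorems \ref{T:top} and \ref{T:htpy} that $n$ is rigid.

For the six exceptional values, consider the following pairs of data, all with $b=0$.
\[
\begin{array}{|c|c|l|}\hline
n&H&\text{the two sets of data}\\ \hline
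4&\Z_8\oplus\Z_8&\mu\text{ hyperbolic, }\phi(x)=\psi(\bar x),\ \operatorname{Arf}\psi=0\text{ or }1\\
7&\Z_{16}&\mu=0,\ \omega=0\text{ or }8\\
14,30,62&\Z_2&\mu=0,\ \phi=0\text{ or }\phi\ne0\\
15&\Z_2&\omega\ne0,\ \kappa=0\text{ or }1\\ \hline
\end{array}
\]
Here $\psi:V\to\Z_2$ is a quadratic refinement of $\mu$. All these data occur, by Theorem \ref{T:top}. In each row the two sets differ by a homotopy move. They are not isomorphic, and they admit no nontrivial topological move. Reversing orientation replaces $\gamma$ by $-\gamma$ and fixes $\kappa$, which leaves all of them unchanged. So each row gives homotopy equivalent manifolds that are not homeomorphic.

Finally let $n=126$. Condition \eqref{E:126} says that some $\alpha\in\pi_{2n}^s(Y_4)$ has $\Kerv(\alpha_1)=1$. If it fails, then $\Psi=0$ by Theorem \ref{T:skel}(ii). By \eqref{E:phi} the data are then homotopy invariant, and $126$ is rigid.

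Suppose that such an $\alpha$ exists. Let $H=\Z_4\oplus\Z$, and let $a$ generate the first summand. Let $v,u\in V$ be the reductions of the first and second projections. Let $\mu$ be hyperbolic, and let $\psi$ be its quadratic refinement with $\psi(v)=0$ and $\psi(u)=1$. Choose $M$ with $\phi(x)=j\psi(\bar x)$.

In Whitehead's exact sequence
\[H_{n+1}(X)\to H\otimes\Z_2\xrightarrow{\ \eta\ }\pi_n(X)\]
the first map is dual to $Sq^2$. It sends the Poincar\'e dual of the second projection to $\mu(u,-)$, which is evaluation at $a$. So $a\circ\eta=0$, and $a:S^m\to X$ extends to a map $i:Y_4\to X$.

By (N3) there is a homotopy equivalence $M'\to M$ with $\alpha_g=i_*\alpha$. Since $\Psi(\alpha)=w$, we get
\[\phi_{M'}(x)=\phi_M(x)+2x(a)=j\psi'(\bar x),\qquad \psi'(v)=\psi'(u)=1.\]
The forms $\psi$ and $\psi'$ have Arf invariants $0$ and $1$, and both sets of data are unchanged by reversing orientation. By Theorem \ref{T:top}, $M$ and $M'$ are not homeomorphic.
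\end{proof}

\end{document}
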